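\documentclass[12pt]{amsart}
\usepackage{a4wide}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{maintheorem}{Main Theorem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\g}[1]{\mathfrak{#1}}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}

\begin{document}

\title[Hyperpolar homogeneous foliations: a short proof]
{A Short Proof of the Classification of\\
Hyperpolar Homogeneous Foliations\\
on Symmetric Spaces of Noncompact Type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
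A hyperpolar homogeneous foliation is the orbit foliation of an isometric
action that has a flat section and no singular orbits. On Riemannian
symmetric spaces of noncompact type these foliations were classified by
Berndt, D\'\i az-Ramos and Tamaru. We give a short proof of their theorem.

The leaves are the orbits of a solvable group. The Jordan decomposition of
one generic element of its Lie algebra singles out a base point, and at this
point flatness forces the normal space of the leaf to split along the
restricted root spaces. The classification then follows from a norm identity
for root vectors, without any distinction of cases.
\end{abstract}

\maketitle

\section{Introduction}

Throughout this paper $M$ is a connected Riemannian symmetric space of
noncompact type, $r$ is its rank, and $G$ is the identity component of its
isometry group. Let $H$ be a connected closed subgroup of $G$. A
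\emph{section} of the $H$-action is a connected complete submanifold of $M$
that meets all orbits and is perpendicular to them at each of its points. The
action is \emph{polar} if a section exists, and \emph{hyperpolar} if a flat
section exists. When all orbits of a hyperpolar action have the same
dimension, they are the leaves of a \emph{hyperpolar homogeneous foliation}.
Two foliations are \emph{isometrically congruent} if some isometry of $M$
carries the leaves of one to the leaves of the other.

For polar representations and for hyperpolar actions in the compact setting
see Dadok \cite{Da} and Kollross \cite{Ko}. In the noncompact setting, Berndt
and Tamaru \cite{BT} classified the homogeneous foliations of codimension one
on irreducible spaces; see Solonenko \cite{So} for the reducible case.
Hyperpolar homogeneous foliations of arbitrary codimension were classified by
Berndt, D\'\i az-Ramos and Tamaru \cite{BDT}, and their paper is the basis of
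later work on polar foliations \cite{DL1,DL2}. Our purpose is to give a much
shorter proof of their theorem. We are not aware of an earlier proof other
than the original one.

The foliations in the theorem are assembled from two kinds of pieces. A
linear subspace $V$ of a Euclidean space $\E^m$ gives the foliation $\cF_V^m$
by the translates of $V$. On a hyperbolic space $\F H^n$,
$\F\in\{\R,\C,\mathbb{H},\mathbb{O}\}$, let
$\g{a}\oplus\g{g}_\alpha\oplus\g{g}_{2\alpha}$ be the solvable part of an
Iwasawa decomposition of the isometry algebra, and let $\ell$ be a line in
$\g{g}_\alpha$. The orbits of the connected group with Lie algebra
$\g{a}\oplus(\g{g}_\alpha\ominus\ell)\oplus\g{g}_{2\alpha}$ form a foliation
$\cF_\F^n$ of codimension one.

Now let $\Lambda$ be a set of simple restricted roots of $M$. A subset
$\Phi\subset\Lambda$ is called \emph{orthogonal} if its elements are pairwise
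orthogonal, that is, if no two of them are joined in the Dynkin diagram. Put
$r_\Phi=|\Phi|$. In the horospherical decomposition
$M=F_\Phi^s\times\E^{r-r_\Phi}\times N_\Phi$ associated with such a subset,
the factor $F_\Phi^s$ is a product of hyperbolic spaces
$\F_\alpha H^{n_\alpha}$, $\alpha\in\Phi$. It carries the foliation
$\cF_\Phi=\prod_{\alpha\in\Phi}\cF_{\F_\alpha}^{n_\alpha}$. For a linear
subspace $V\subset\E^{r-r_\Phi}$ we put
\[
\cF_{\Phi,V}=\cF_\Phi\times\cF_V^{r-r_\Phi}\times N_\Phi,
\]
where the last factor is regarded as a single leaf. We will see that, up to
isometric congruence, $\cF_{\Phi,V}$ does not depend on the lines used to
define $\cF_\Phi$. The foliation whose only leaf is $M$ is allowed; it is
$\cF_{\emptyset,\E^r}$.

\begin{maintheorem}[Berndt, D\'\i az-Ramos, Tamaru]
The following hold on any connected Riemannian symmetric space $M$ of
noncompact type.
\begin{itemize}
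\item[(i)] The foliation $\cF_{\Phi,V}$ is a hyperpolar homogeneous foliation
for each orthogonal subset $\Phi\subset\Lambda$ and each linear subspace
$V\subset\E^{r-r_\Phi}$.
\item[(ii)] Up to isometric congruence, $M$ has no other hyperpolar
homogeneous foliations.
\end{itemize}
\end{maintheorem}

Both the original proof of (ii) and ours begin by realizing the leaves as the
orbits of a group whose Lie algebra $\g{s}$ lies in
$\g{t}\oplus\g{a}\oplus\g{n}$, where $\g{a}\oplus\g{n}$ is the solvable part
of an Iwasawa decomposition and $\g{t}$ is a toral subalgebra centralizing
$\g{a}$. In \cite{BDT} one then describes the abelian subspaces that involve
only simple roots, determines $\g{s}$ modulo $[\g{n},\g{n}]$, and recovers the
remaining root spaces by separate arguments for root strings of length two,
three and four, an inspection of Dynkin diagrams, and an induction on the
level.

All of these steps can be avoided by moving the base point first. After a
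conjugation, $\g{s}$ is normalized by its own projection onto $\g{a}$. The
orthogonal complement of this projection in $\g{a}$ consists of normal vectors
of the leaf, so by flatness it commutes with all normal vectors. Hence the
normal space, viewed inside $\g{a}\oplus\g{n}$, is invariant under the whole
of $\g{a}$. It is therefore spanned by vectors of $\g{a}$ and root vectors,
and a few lines suffice to identify it.

This argument is the contribution of the present paper. The reduction to
$\g{t}\oplus\g{a}\oplus\g{n}$, the proof of (i), and the observation that the
toral part fixes the section follow ideas of \cite{BDT}. We prove them afresh
and use no result of that paper. Apart from textbook material we rely only on
Mostow's description of maximal solvable subalgebras, which is also used in
\cite{BDT}. Our conjugation lemma is a Lie algebra version of classical facts
about tori in solvable algebraic groups \cite[\S\S4, 10]{Bo}. A reduction to
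subspaces that respect the root space decomposition is also central to the
work of Sanmart\'\i n-L\'opez and Solonenko \cite{SS} on cohomogeneity one
actions.

The paper is arranged as follows. Section~\ref{secSolvable} replaces $H$ by a
solvable group, and Section~\ref{secPrelim} collects the structure theory that
we need. Part (i) of the Main Theorem is proved in Section~\ref{secExamples}
and part (ii) in Section~\ref{secClassification}.

\section{Homogeneous foliations and solvable groups}\label{secSolvable}

Let $\cF$ be a hyperpolar homogeneous foliation on $M$, given by the group $H$
and a flat section $\cS$. We write $\nu_p\cF$ for the normal space of the leaf
at $p$, and recall the basic properties of sections (see also \cite{BCO}). The
map $H\times\cS\to M$ is onto, so Sard's theorem gives
$\dim\cS\geq\operatorname{codim}\cF$. Hence $T_p\cS=\nu_p\cF$ for all
$p\in\cS$. The normal bundle of $\cS$ is thus spanned by Killing fields that
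are normal along all of $\cS$. As the covariant derivative of a Killing field
is skew-symmetric, $\cS$ is totally geodesic. Translating $\cS$ by $H$ we
obtain:
\begin{equation}\label{eqSection}
\text{for every $q\in M$, $\exp_q(\nu_q\cF)$ is a flat totally geodesic
section.}
\end{equation}

The next result is a variant of \cite[Proposition 2.2]{BDT}.

\begin{proposition}\label{thSolvable}
The leaves of $\cF$ are the orbits of a connected solvable Lie subgroup $S$
of $H$.
\end{proposition}

\begin{proof}
Let $\g{r}$ be the radical of the Lie algebra of $H$, and let
$\g{k}'\oplus\g{a}'\oplus\g{n}'$ be an Iwasawa decomposition of a Levi
subalgebra. Let $S$ and $K'$ be the connected subgroups with Lie algebras
$\g{a}'\oplus\g{n}'\oplus\g{r}$ and $\g{k}'$. Then $S$ is solvable and
$H=SK'$. The group $G$ has trivial center and is therefore linear. A connected
semisimple linear group has finite center, so $K'$ is compact
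\cite[Proposition 7.9 and Theorem 6.31]{Kn}.

By Cartan's fixed point theorem $K'$ fixes a point $q$, and so it preserves
the section $\exp_q(\nu_q\cF)$. The $K'$-orbit of a point $p$ of this section
is connected and is tangent both to the section and to a leaf. Hence it equals
$\{p\}$, and $H\cdot p=SK'\cdot p=S\cdot p$. Every leaf contains such a point
$p$.
\end{proof}

We will not need $S$ to be closed.

\section{Symmetric spaces of noncompact type}\label{secPrelim}

Our references for this section are \cite{He} and \cite{Kn}. Fix $o\in M$, with
isotropy group $K$, Cartan decomposition $\g{g}=\g{k}\oplus\g{p}$ and Cartan
involution $\theta$. Let $B$ be the Killing form of $\g{g}$, rescaled by a
positive constant on each simple ideal so that it agrees with the Riemannian
metric on $\g{p}\cong T_oM$. No normalization of the metric is needed. The
inner product $\langle X,Y\rangle=-B(X,\theta Y)$ on $\g{g}$ satisfies
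\begin{equation}\label{eqAdjoint}
\langle[X,Y],Z\rangle=-\langle Y,[\theta X,Z]\rangle .
\end{equation}
In particular, $\ad(X)$ is skew-symmetric for $X\in\g{k}$ and symmetric for
$X\in\g{p}$. We write $\ominus$ for orthogonal complements and $\pi_{\g{v}}$
for the orthogonal projection onto a subspace $\g{v}$.

If $S$ is a connected subgroup of $G$ with Lie algebra $\g{s}$, the normal
space of $S\cdot o$ at $o$ is
\[
\g{s}_{\g{p}}^\perp=\{\xi\in\g{p}:\langle\xi,\g{s}\rangle=0\}.
\]
The plane spanned by orthonormal vectors $\xi,\eta\in\g{p}$ has sectional
curvature $-|[\xi,\eta]|^2$. Suppose that the orbits of $S$ are the leaves of a
hyperpolar homogeneous foliation. Then the same is true of each conjugate of
$S$, and \eqref{eqSection} shows that
\begin{equation}\label{eqAbelian}
(\Ad(g)\g{s})_{\g{p}}^\perp\ \text{ is abelian for every } g\in G.
\end{equation}

Let $\g{a}\subset\g{p}$ be a maximal abelian subspace and
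$\g{g}=\g{g}_0\oplus\bigoplus_{\lambda\in\Sigma}\g{g}_\lambda$ the restricted
root space decomposition. It is orthogonal,
$\theta\g{g}_\lambda=\g{g}_{-\lambda}$, and $\g{g}_0=\g{k}_0\oplus\g{a}$, where
$\g{k}_0$ is the centralizer of $\g{a}$ in $\g{k}$. We put
$\g{g}_\lambda=0$ for $\lambda\notin\Sigma\cup\{0\}$. Define
$H_\lambda\in\g{a}$ by $\langle H_\lambda,Z\rangle=\lambda(Z)$ for
$Z\in\g{a}$, and put $\langle\lambda,\mu\rangle=\langle H_\lambda,H_\mu\rangle$.
Let $\Sigma^+$ be the set of positive roots determined by the simple roots
$\Lambda$, and let $\g{n}=\bigoplus_{\lambda\in\Sigma^+}\g{g}_\lambda$. The
\emph{level} of a root is the sum of its coefficients with respect to
$\Lambda$, and $\g{n}^j$ is the sum of the root spaces of level $j\geq1$. The
connected subgroups with Lie algebras $\g{n}$ and $\g{a}\oplus\g{n}$ are
denoted by $N$ and $AN$. The latter is simply connected and solvable, and acts
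simply transitively on $M$.

The following identities are elementary; related computations appear in
\cite[Lemmas 5.2--5.4]{BDT}.

\begin{lemma}\label{thIdentity}
For $\lambda,\mu\in\Sigma$, $X\in\g{g}_\lambda$ and $Y\in\g{g}_\mu$ we have
\begin{itemize}
\item[(i)] $\pi_{\g{a}}[\theta X,Y]=\langle X,Y\rangle H_\lambda$,
\item[(ii)] $|[\theta X,Y]|^2=|[X,Y]|^2+\langle\lambda,\mu\rangle|X|^2|Y|^2$.
\end{itemize}
\end{lemma}

\begin{proof}
For $Z\in\g{a}$, \eqref{eqAdjoint} gives
$\langle[\theta X,Y],Z\rangle=-\langle Y,[X,Z]\rangle
=\lambda(Z)\langle X,Y\rangle$, which is (i). Since
$[\theta X,X]\in\g{g}_0\cap\g{p}=\g{a}$, it follows that
$[\theta X,X]=|X|^2H_\lambda$. By \eqref{eqAdjoint} and the Jacobi identity,
\[
|[\theta X,Y]|^2-|[X,Y]|^2
=\langle[\theta X,[X,Y]]-[X,[\theta X,Y]],Y\rangle
=\langle[[\theta X,X],Y],Y\rangle,
\]
and (ii) follows.
\end{proof}

For $\Phi\subset\Lambda$ let $\Sigma_\Phi^+$ be the set of positive roots in
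the span of $\Phi$, and put
\[
\g{a}_\Phi=\bigcap_{\alpha\in\Phi}\ker\alpha,\qquad
\g{a}^\Phi=\g{a}\ominus\g{a}_\Phi=\bigoplus_{\alpha\in\Phi}\R H_\alpha,\qquad
\g{n}_\Phi=\bigoplus_{\lambda\in\Sigma^+\setminus\Sigma_\Phi^+}\g{g}_\lambda .
\]
Let $\g{g}^\Phi$ be the subalgebra generated by the spaces
$\g{g}_{\pm\alpha}$, $\alpha\in\Phi$. Let $A_\Phi$, $N_\Phi$ and $G^\Phi$ be
the connected subgroups with Lie algebras $\g{a}_\Phi$, $\g{n}_\Phi$ and
$\g{g}^\Phi$. The groups $G^\Phi$ and $A_\Phi$ commute and normalize $N_\Phi$.
The orbit $F_\Phi^s=G^\Phi\cdot o$ is totally geodesic, and we identify
$\g{a}_\Phi$ and $A_\Phi$ with the flat $\E^{r-r_\Phi}=A_\Phi\cdot o$. The
\emph{horospherical decomposition} \cite{BJ} is the diffeomorphism
\begin{equation}\label{eqHoro}
F_\Phi^s\times A_\Phi\times N_\Phi\to M,\qquad (x,a,n)\mapsto na\cdot x.
\end{equation}

Finally, we quote Mostow's theorem \cite[Theorem 4.1]{Mo}, in the formulation
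by simple roots given in \cite[\S2.3]{DL1}.

\begin{theorem}[Mostow]\label{thMostow}
Every solvable subalgebra of $\g{g}$ is conjugate under $\Ad(G)$ to a
subalgebra of $\g{t}\oplus\g{a}_\Psi\oplus\g{n}_\Psi$, for some
$\Psi\subset\Lambda$ and some abelian subalgebra $\g{t}\subset\g{k}$ that
centralizes $\g{a}_\Psi$.
\end{theorem}

\section{Hyperpolar foliations}\label{secExamples}

Let $\Phi\subset\Lambda$ be orthogonal. If $\alpha,\beta\in\Phi$ are distinct,
then $\alpha-\beta$ is not a root, so $[\theta\g{g}_\alpha,\g{g}_\beta]=0$, and
Lemma~\ref{thIdentity}(ii) gives $[\g{g}_\alpha,\g{g}_\beta]=0$. Thus the rank
one subalgebras $\g{g}^{\{\alpha\}}$, $\alpha\in\Phi$, commute with one
another, $F_\Phi^s$ is the product of the hyperbolic spaces
$\F_\alpha H^{n_\alpha}=G^{\{\alpha\}}\cdot o$, and
$\Sigma_\Phi^+\subset\Phi\cup2\Phi$.

Choose a line $\ell_\alpha\subset\g{g}_\alpha$ for each $\alpha\in\Phi$ and put
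$\ell_\Phi=\bigoplus_{\alpha\in\Phi}\ell_\alpha$. By definition,
$\cF_{\F_\alpha}^{n_\alpha}$ is the orbit foliation on $\F_\alpha H^{n_\alpha}$
of the connected group $S_\alpha$ with Lie algebra
$\g{s}_\alpha=\R H_\alpha\oplus(\g{g}_\alpha\ominus\ell_\alpha)
\oplus\g{g}_{2\alpha}$. For a linear subspace $V\subset\g{a}_\Phi$ let
\[
\g{s}_{\Phi,V}=(\g{a}^\Phi\oplus V)\oplus(\g{n}\ominus\ell_\Phi)
=\g{n}_\Phi\oplus V\oplus\bigoplus_{\alpha\in\Phi}\g{s}_\alpha .
\]
This is a subalgebra, because $\g{n}\ominus\ell_\Phi$ is
$\ad(\g{a})$-invariant and contains $[\g{n},\g{n}]$. Let $S_{\Phi,V}$ be the
corresponding connected subgroup of $AN$. Its normal space at $o$ is
\begin{equation}\label{eqNormal}
\g{w}=(\g{s}_{\Phi,V})_{\g{p}}^\perp
=(\g{a}_\Phi\ominus V)\oplus\bigoplus_{\alpha\in\Phi}(1-\theta)\ell_\alpha .
\end{equation}

Part (i) of the Main Theorem is contained in the following statement.

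\begin{proposition}\label{thExamples}
The group $S_{\Phi,V}$ is closed, it acts freely, and its orbits are the leaves
of $\cF_{\Phi,V}$. The submanifold $\Exp(\g{w})\cdot o$ is a flat section of
its action.
\end{proposition}

\begin{proof}
Write $S=S_{\Phi,V}$. A connected Lie subgroup of a simply connected solvable
group is closed, and $AN$ acts simply transitively on $M$. So $S$ is closed and
acts freely with closed orbits. We have
$S=N_\Phi\Exp(V)\prod_{\alpha\in\Phi}S_\alpha$, where $N_\Phi$ is normal and
the $S_\alpha$ commute with each other and with $A_\Phi$. Therefore, in the
coordinates \eqref{eqHoro}, the orbit of $(x,a,n)$ is
\[
\Bigl(\prod_{\alpha\in\Phi}S_\alpha\cdot x\Bigr)\times\Exp(V)a\times N_\Phi,
\]
which is a leaf of $\cF_{\Phi,V}$.

The subalgebras $\g{g}^{\{\alpha\}}$ commute with each other and with
$\g{a}_\Phi$, so $\g{w}$ is abelian by \eqref{eqNormal}. Hence
$\cS=\Exp(\g{w})\cdot o=\exp_o(\g{w})$ is a closed, flat, totally geodesic
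submanifold. Any point $p\in M$ has a nearest point on $S\cdot o$. After
moving $p$ by an element of $S$ we may assume that this nearest point is $o$.
The geodesic from $o$ to $p$ is then normal to $S\cdot o$, so $p\in\cS$. Thus
$\cS$ meets every orbit.

Let $p=\Exp(\xi)\cdot o$ with $\xi\in\g{w}$. The isometry $\Exp(-\xi)$
preserves $\cS$ and maps $S\cdot p$ to the orbit through $o$ of the group with
Lie algebra $e^{-\ad(\xi)}\g{s}_{\Phi,V}$. For $X\in\g{s}_{\Phi,V}$ and
$\eta\in\g{w}$ we have
\[
\langle e^{-\ad(\xi)}X,\eta\rangle=\langle X,e^{-\ad(\xi)}\eta\rangle
=\langle X,\eta\rangle=0 .
\]
So $\cS$ is perpendicular to $S\cdot p$ at $p$.
\end{proof}

\begin{proposition}\label{thLines}
Different choices of the lines $\ell_\alpha$ give conjugate groups
$S_{\Phi,V}$, and hence isometrically congruent foliations.
\end{proposition}

\begin{proof}
Fix $\alpha\in\Phi$ and put $\g{k}^\alpha=\g{k}_0\cap\g{g}^{\{\alpha\}}$. The
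corresponding connected group preserves all root spaces and acts trivially on
$\g{a}$ and on $\g{g}_\beta$ for $\beta\in\Phi\setminus\{\alpha\}$. It is
therefore enough to check the well-known fact that this group is transitive on
the lines of $\g{g}_\alpha$. Let $0\neq X\in\g{g}_\alpha$, and let
$Y\in\g{g}_\alpha$ be orthogonal to $\R X+[\g{k}^\alpha,X]$. By
Lemma~\ref{thIdentity}(i), $T=[\theta X,Y]$ lies in $\g{k}^\alpha$, so
$|T|^2=-\langle Y,[X,T]\rangle=0$. Lemma~\ref{thIdentity}(ii) now gives $Y=0$.
Thus every orbit in the projective space of $\g{g}_\alpha$ is open, and this
space is connected.
\end{proof}

\section{Classification}\label{secClassification}

We now turn to part (ii) of the Main Theorem. The first result chooses the base
point and has nothing to do with polarity.

\begin{lemma}\label{thConjugate}
Let $\g{t}\subset\g{k}_0$ be an abelian subalgebra and $\g{s}$ a subalgebra of
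$\g{t}\oplus\g{a}\oplus\g{n}$. After replacing $\g{s}$ by $\Ad(g)\g{s}$ for a
suitable $g\in N$, both $\pi_{\g{t}}(\g{s})$ and $\pi_{\g{a}}(\g{s})$ normalize
$\g{s}$.
\end{lemma}

\begin{proof}
Conjugation by $N$ preserves $\g{t}\oplus\g{a}\oplus\g{n}$ and does not change
components in $\g{t}\oplus\g{a}$. In particular it does not change
$\g{d}=\pi_{\g{t}\oplus\g{a}}(\g{s})$. The commuting operators in
$\ad(\g{t}\oplus\g{a})$ are simultaneously diagonalizable on $\g{g}^\C$, with
weights that are imaginary on $\g{t}$ and real on $\g{a}$. Avoiding finitely
many proper subspaces of $\g{d}$, we choose $D\in\g{d}$ such that any two
weights that agree at $D$ agree on all of $\g{d}$. Choose $Y\in\g{n}$ with
$D+Y\in\g{s}$.

We first arrange that $[D,Y]=0$. Write $Y=\sum_jY_j$ with $Y_j\in\g{n}^j$, and
suppose that $Y_1,\dots,Y_{j-1}$ commute with $D$. Since $\ad(D)$ is semisimple
and preserves $\g{n}^j$, we have $Y_j=U+[D,W]$ with $U,W\in\g{n}^j$ and
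$[D,U]=0$. Modulo terms of level greater than $j$,
\[
e^{\ad(W)}(D+Y)\equiv D+Y_1+\dots+Y_{j-1}+U .
\]
So after finitely many conjugations $[D,Y]=0$.

As $\ad(Y)$ is nilpotent, $\ad(D)$ is now the semisimple part of $\ad(D+Y)$. It
is thus a polynomial in $\ad(D+Y)$ and preserves $\g{s}$. Hence $\g{s}^\C$ is
the sum of its intersections with the eigenspaces of $\ad(D)$. Let
$T+Z\in\g{d}$ with $T\in\g{t}$ and $Z\in\g{a}$. By the choice of $D$, the
operator $\ad(T+Z)$ acts on each of these eigenspaces as a scalar $c$. Then
$\ad(Z)$ acts there as $\operatorname{Re}c$ and $\ad(T)$ as
$i\operatorname{Im}c$. So both preserve $\g{s}^\C$, and hence $\g{s}$.
\end{proof}

The next proposition is the heart of the proof.

\begin{proposition}\label{thCore}
Let $\g{u}$ be a subalgebra of $\g{a}\oplus\g{n}$ that is normalized by
$\pi_{\g{a}}(\g{u})$ and for which $\g{u}_{\g{p}}^\perp$ is abelian. Then
$\g{u}=\g{s}_{\Phi,V}$ for some orthogonal subset $\Phi\subset\Lambda$, some
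linear subspace $V\subset\g{a}_\Phi$, and some lines
$\ell_\alpha\subset\g{g}_\alpha$, $\alpha\in\Phi$.
\end{proposition}

\begin{proof}
Put $\g{v}=(\g{a}\oplus\g{n})\ominus\g{u}$ and
$\g{b}=\g{v}\cap\g{a}=\g{a}\ominus\pi_{\g{a}}(\g{u})$. Since $\theta\g{n}$ is
orthogonal to $\g{a}\oplus\g{n}$,
\begin{equation}\label{eqLift}
Z+(1-\theta)X\in\g{u}_{\g{p}}^\perp\quad
\text{whenever $Z\in\g{a}$, $X\in\g{n}$ and $Z+X\in\g{v}$.}
\end{equation}

\emph{Step 1: $\g{v}$ is $\ad(\g{a})$-invariant.}
Let $Z+X\in\g{v}$ be as in \eqref{eqLift}, and let
$Z'\in\g{b}\subset\g{u}_{\g{p}}^\perp$. Then
\[
0=[Z',Z+(1-\theta)X]=[Z',X]-[Z',\theta X].
\]
The two terms on the right lie in $\g{n}$ and $\theta\g{n}$, so both vanish.
Thus $[\g{b},\g{v}]=0$. On the other hand, the operators in
$\ad(\pi_{\g{a}}(\g{u}))$ are symmetric and preserve $\g{u}$ and
$\g{a}\oplus\g{n}$, so they preserve $\g{v}$. Since
$\g{a}=\g{b}\oplus\pi_{\g{a}}(\g{u})$, the claim follows. Consequently there
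are a subset $\Phi\subset\Sigma^+$ and nonzero subspaces
$\ell_\lambda\subset\g{g}_\lambda$, $\lambda\in\Phi$, such that
\begin{equation}\label{eqSplit}
\g{v}=\g{b}\oplus\ell,\qquad
\g{u}=(\g{a}\ominus\g{b})\oplus(\g{n}\ominus\ell),\qquad
\text{where }\ \ell=\bigoplus_{\lambda\in\Phi}\ell_\lambda .
\end{equation}
Moreover, every $\lambda\in\Phi$ vanishes on $\g{b}$, because
$[\g{b},\g{v}]=0$.

\emph{Step 2: each $\ell_\lambda$ is a line, and the roots in $\Phi$ are
pairwise orthogonal.}
Let $X\in\ell_\lambda$ and $Y\in\ell_\mu$, where possibly $\lambda=\mu$. By
\eqref{eqLift},
\[
0=[(1-\theta)X,(1-\theta)Y]=(1+\theta)[X,Y]-(1+\theta)[\theta X,Y].
\]
The $\g{g}_{\lambda+\mu}$-component of this equation is $[X,Y]=0$. What remains
says that $[\theta X,Y]\in\g{p}\cap\g{g}_{\mu-\lambda}\subset\g{a}$. In
particular,
\begin{equation}\label{eqInA}
[\theta\ell,\ell]\subset\g{a}.
\end{equation}
If $X$ and $Y$ are nonzero and orthogonal, Lemma~\ref{thIdentity}(i) gives
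$[\theta X,Y]=0$, and then Lemma~\ref{thIdentity}(ii) gives
$\langle\lambda,\mu\rangle=0$. For $\lambda=\mu$ this is impossible, so
$\dim\ell_\lambda=1$. For $\lambda\neq\mu$ it is the asserted orthogonality.

\emph{Step 3: the roots in $\Phi$ are simple.}
By \eqref{eqSplit} we have $\g{n}\subset\g{u}+\ell$, with
$\g{n}\ominus\ell\subset\g{u}$. As $\g{u}$ is a subalgebra, this yields
$[\g{n},\g{n}]\subset\g{u}+[\ell,\g{n}]$. Both summands are orthogonal to
$\ell$: the first by definition, and the second because
$\langle[\ell,\g{n}],\ell\rangle=\langle\g{n},[\theta\ell,\ell]\rangle=0$ by
\eqref{eqAdjoint} and \eqref{eqInA}. Hence $\ell$ is orthogonal to
$[\g{n},\g{n}]$.

Let $\lambda\in\Phi$ and $0\neq Y\in\ell_\lambda$. Since $\lambda$ is a sum of
simple roots and $\langle\lambda,\lambda\rangle>0$, there is
$\alpha\in\Lambda$ with $\langle\alpha,\lambda\rangle>0$. Take
$0\neq X\in\g{g}_\alpha$. By Lemma~\ref{thIdentity}(ii), the vector
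$W=[\theta X,Y]\in\g{g}_{\lambda-\alpha}$ is nonzero. If $\lambda\neq\alpha$,
then $\lambda-\alpha$ is a root, and it is positive because $\alpha$ is simple.
In that case $[X,W]\in[\g{n},\g{n}]$ and $\langle[X,W],Y\rangle=-|W|^2\neq0$, a
contradiction. So $\lambda=\alpha$.

We have shown that $\Phi$ is an orthogonal subset of $\Lambda$ and that
$\g{b}\subset\g{a}_\Phi$. With $V=\g{a}_\Phi\ominus\g{b}$, equation
\eqref{eqSplit} reads $\g{u}=\g{s}_{\Phi,V}$.
\end{proof}

\begin{proof}[Proof of part \textup{(ii)} of the Main Theorem]
Let $\cF$ be a hyperpolar homogeneous foliation on $M$. By
Proposition~\ref{thSolvable}, its leaves are the orbits of a connected solvable
group $S$, with Lie algebra $\g{s}$. Conjugating $S$ replaces $\cF$ by a
congruent foliation, and by \eqref{eqAbelian} the space $\g{s}_{\g{p}}^\perp$
is abelian after any conjugation.

By Theorem~\ref{thMostow} we may assume that
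$\g{s}\subset\g{t}\oplus\g{a}_\Psi\oplus\g{n}_\Psi$. If there were a root
$\alpha\in\Psi$, then for $0\neq X\in\g{g}_\alpha$ the vectors $H_\alpha$ and
$(1-\theta)X$ would lie in $\g{s}_{\g{p}}^\perp$, although their bracket
$\langle\alpha,\alpha\rangle(1+\theta)X$ is nonzero. So $\Psi=\emptyset$, which
means that $\g{t}\subset\g{k}_0$ and
$\g{s}\subset\g{t}\oplus\g{a}\oplus\g{n}$. By Lemma~\ref{thConjugate} we may
further assume that $\g{c}=\pi_{\g{t}}(\g{s})$ and $\pi_{\g{a}}(\g{s})$
normalize $\g{s}$.

Put $\g{u}=\pi_{\g{a}\oplus\g{n}}(\g{s})$. Then
\[
\g{s}+\g{c}=\g{u}\oplus\g{c}
\]
is a subalgebra, and $\g{u}$ is its intersection with $\g{a}\oplus\g{n}$. Both
$\g{s}+\g{c}$ and $\g{a}\oplus\g{n}$ are normalized by $\g{c}$ and by
$\pi_{\g{a}}(\g{s})=\pi_{\g{a}}(\g{u})$. Hence $\g{u}$ is a subalgebra
normalized by $\g{c}$ and by $\pi_{\g{a}}(\g{u})$. Since $\g{t}$ is orthogonal
to $\g{p}$, we have $\g{u}_{\g{p}}^\perp=\g{s}_{\g{p}}^\perp$, which is
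abelian. Proposition~\ref{thCore} gives $\g{u}=\g{s}_{\Phi,V}$.

It remains to compare the orbits of $S$ and $S_{\Phi,V}$. For $T\in\g{c}$ and
$\alpha\in\Phi$, the skew-symmetric operator $\ad(T)$ preserves $\g{g}_\alpha$
and $\g{u}\cap\g{g}_\alpha=\g{g}_\alpha\ominus\ell_\alpha$. It therefore
preserves the line $\ell_\alpha$, and so vanishes on it. It also vanishes on
$\g{a}$ and commutes with $\theta$. Thus $[\g{c},\g{w}]=0$ by \eqref{eqNormal},
and the group $C=\Exp(\g{c})\subset K$ fixes $\Exp(\g{w})\cdot o$ pointwise. As
$C$ normalizes $S$ and $S_{\Phi,V}$, both $SC$ and $S_{\Phi,V}C$ equal the
connected subgroup with Lie algebra $\g{s}+\g{c}$. Hence
\[
S\cdot p=SC\cdot p=S_{\Phi,V}C\cdot p=S_{\Phi,V}\cdot p
\qquad\text{for all } p\in\Exp(\g{w})\cdot o .
\]
By Proposition~\ref{thExamples} the orbits on the right are all the leaves of
$\cF_{\Phi,V}$. So the orbit foliation of $S$ is $\cF_{\Phi,V}$. By
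Proposition~\ref{thLines}, the lines $\ell_\alpha$ may be replaced by any
prescribed ones up to isometric congruence.
\end{proof}

\begin{remark}
The proof uses the normal space at the base point selected by
Lemma~\ref{thConjugate}, so it is essential that \eqref{eqAbelian} holds for
every $g$. This fails for hyperpolar actions with singular orbits. For example,
the group of screw motions along a geodesic of $\R H^3$ acts hyperpolarly (see
\cite[Remark 4.4]{BDT}). In this case the lemma moves the base point onto the
geodesic, where the normal space is not abelian.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BCO} J.~Berndt, S.~Console, C.~Olmos, \emph{Submanifolds and
holonomy}, Chapman \& Hall/CRC, Boca Raton, 2003.

\bibitem{BDT} J.~Berndt, J.~C.~D\'\i az-Ramos, H.~Tamaru, Hyperpolar
homogeneous foliations on symmetric spaces of noncompact type,
\emph{J. Differential Geom.} \textbf{86} (2010), 191--235; arXiv:0807.3517.
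Statement numbers refer to the arXiv version.

\bibitem{BT} J.~Berndt, H.~Tamaru, Homogeneous codimension one foliations on
noncompact symmetric spaces, \emph{J. Differential Geom.} \textbf{63} (2003),
1--40.

\bibitem{Bo} A.~Borel, \emph{Linear algebraic groups}, 2nd ed., Springer, New
York, 1991.

\bibitem{BJ} A.~Borel, L.~Ji, \emph{Compactifications of symmetric and locally
symmetric spaces}, Birkh\"auser, Boston, 2006.

\bibitem{Da} J.~Dadok, Polar coordinates induced by actions of compact Lie
groups, \emph{Trans. Amer. Math. Soc.} \textbf{288} (1985), 125--137.

\bibitem{DL1} J.~C.~D\'\i az-Ramos, J.~M.~Lorenzo-Naveiro, Codimension two
polar homogeneous foliations on symmetric spaces of noncompact type,
\emph{Adv. Math.} \textbf{472} (2025), 110295; arXiv:2302.08339.

\bibitem{DL2} J.~C.~D\'\i az-Ramos, J.~M.~Lorenzo-Naveiro, Polar homogeneous
foliations on symmetric spaces of rank one, arXiv:2606.27912.

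\bibitem{He} S.~Helgason, \emph{Differential geometry, Lie groups, and
symmetric spaces}, Academic Press, New York, 1978.

\bibitem{Kn} A.~W.~Knapp, \emph{Lie groups beyond an introduction}, 2nd ed.,
Birkh\"auser, Boston, 2002.

\bibitem{Ko} A.~Kollross, A classification of hyperpolar and cohomogeneity one
actions, \emph{Trans. Amer. Math. Soc.} \textbf{354} (2002), 571--612.

\bibitem{Mo} G.~D.~Mostow, On maximal subgroups of real Lie groups,
\emph{Ann. of Math. (2)} \textbf{74} (1961), 503--517.

\bibitem{SS} V.~Sanmart\'\i n-L\'opez, I.~Solonenko, Classification of
cohomogeneity-one actions on symmetric spaces of noncompact type,
arXiv:2501.05553.

\bibitem{So} I.~Solonenko, Homogeneous codimension-one foliations on reducible
symmetric spaces of noncompact type, arXiv:2112.02189.

\end{thebibliography}

\end{document}
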